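# Exact percolation transition of a Chern insulator with random vacancies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding and Queiroz showed that a periodic array of vacancies changes the Chern number of an insulator by the Chern number of a zero-energy vacancy kernel. We prove this relation for independently placed vacancies in any gapped host, requiring only localization at the Fermi energy, and show that the diluted system and the kernel delocalize together. We then solve the random problem, with no localization assumption, in a two-orbital nearest-neighbor model of class D. At one value of the mass, the zero-energy Green's function of each sample is an explicit sum over percolation hulls. The Chern number drops from one to zero at vacancy concentration $1/2$, the localization-length exponent is $4/3$, and the critical integrated density of states has exponent $8/7$. For all larger masses up to the clean band inversion, we locate the transition within a factor of two.

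*Introduction.—* A quantum Hall plateau transition is often pictured as the percolation of chiral domain walls. The picture usually gives the wrong exponents, because tunneling couples the walls [1]. The best-known exception is the spin quantum Hall transition of class C, where certain disorder averages of a network model are percolation probabilities [2]. Vacancies in a Chern insulator pose the problem at the atomic scale. Each vacancy binds in-gap ring states [3], and one may ask whether the topological phase ends when these states percolate.

Ding and Queiroz [4] described the hybridized ring states by the clean Green's function restricted to the vacancies. For a commensurate periodic array with a spectral gap, they proved that the Chern number of this kernel equals the change in the physical Chern number. For independent vacancies in the Qi–Wu–Zhang (QWZ) model [5], they found $\nu\simeq1.3$ numerically and left open the relation of this class-D transition to percolation. Other numerical evidence is mixed. Sahlberg *et al.* found a threshold and an exponent consistent with classical percolation near an optimal mass, but different exponents elsewhere [6]. The diluted Haldane model in class A gives $\nu=2.52(8)$ [7], and a random-bond model in class D gives $\nu\approx1$ between its insulating phases [8].

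In this Letter, we treat independent vacancies without approximation. We first extend the kernel formula of Ref. [4] from periodic arrays to random samples. We then give a host whose vacancy-driven transition is exactly site percolation, and finally follow the transition as the mass of that host is increased. The proofs are in the Supplemental Material (SI).

*Vacancy kernel of a random sample.—* Let $H$ be a translation-invariant Hamiltonian on a two-dimensional Bravais lattice. It has finitely many orbitals per site, exponentially decaying hopping, and a gap at the Fermi energy $E=0$. Each site is removed, with all its orbitals, independently with probability $W$. We write $V$ for the vacant sites and $\Omega$ for the retained sites, and compare the restrictions

$$
H_\Omega=H|_\Omega,\qquad M_V=G_0|_V,\qquad G_0=-H^{-1}. \tag{1}
$$

Up to a positive factor, $M_V$ is the zero-energy ring-state Hamiltonian of Ref. [4].

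Rare vacancy clusters can fill the spectral gap. We therefore use the fractional-moment criterion [9], imposed at zero energy only. A random Hermitian operator $X$ is called *localized* if, almost surely, it has no zero mode and every site orbital lies in its range, and if

$$
\overline{\|X^{-1}(x,y)\|^{s}}\le b\,e^{-\kappa|x-y|} \tag{2}
$$

for some $0<s\le1$ and $b,\kappa>0$. The bar is the disorder average. In SI I we show that this condition quantizes the averaged Chern marker of the negative-energy projector $P$,

$$
C(X)=\frac{2\pi i}{A_c}\sum_{x,y}(y\times x)\,\overline{\operatorname{tr}P(0,x)P(x,y)P(y,0)}, \tag{3}
$$

where $A_c$ is the unit-cell area. By ergodicity, $C(X)$ is also the Chern number of almost every individual sample [10].

Our first result holds for every such host, including the QWZ model, and for every $W$. *The operator $H_\Omega$ is localized if and only if $M_V$ is localized, and in that case*

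$$
C(H_\Omega)=C(H)+C(M_V). \tag{4}
$$

The interpolation used for periodic arrays [4] contains $H_\Omega^{-1}$, which is unbounded once the gap is filled. In SI II we replace it by a transformation of a doubled system that is bounded and local for every configuration.

Equation (4) is also a duality, because $-M_V$ is the host $H^{-1}$ with vacancy concentration $1-W$. Writing $C_H(W)=C(H_\Omega)$, we obtain

$$
C_H(W)+C_{H^{-1}}(1-W)=C(H). \tag{5}
$$

A spectrally flattened host has $H^{-1}=H$. If its Chern number is odd, Eq. (5) has no integer solution at $W=1/2$, so localization must fail exactly there.

*Solvable host.—* The duality suggests looking for a host in which both $H$ and $G_0$ couple only nearest neighbors. Propagation at zero energy then needs both a path of retained sites and a path of vacancies, which confines it to cluster boundaries.

Take the triangular lattice with bond vectors $a_j=(\cos\theta_j,\sin\theta_j)$, where $\theta_j=2\pi j/3$ and $j$ is an integer modulo 3. With $k_j=k\cdot a_j$, let

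$$
h(k)=\sum_j\sin k_j\Big(\tfrac12+\cos\theta_j\,\sigma_x-\sin\theta_j\,\sigma_y\Big)+\frac{\sqrt3}{2}\Big(m-\sum_j\cos k_j\Big)\sigma_z . \tag{6}
$$

This is a triangular QWZ model with an added scalar hopping. It has the particle-hole symmetry of Ref. [4], $\sigma_xh(k)^*\sigma_x=-h(-k)$, and vacancies preserve this symmetry. Since $\sum_jk_j=0$,

$$
\det h(k)=-\frac34\Big[m^2+3-2(m-1)\sum_j\cos k_j\Big]. \tag{7}
$$

The model is gapped with $C=1$ for $0<m<3$ (SI III). At $m=1$ the bands disperse, but the determinant is constant, so $G_0$ couples only nearest neighbors. We modeled Eq. (6) on the constant-determinant matrices known from lattice Chern–Simons theory and from invertible subalgebras [11].

*Green's function on percolation hulls.—* Place three amplitudes $\psi_j(x)$ on every site, and represent the two orbitals by the triples with zero sum. Let $\Pi$ project onto these triples on the retained sites. Define

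$$
(R\psi)_j(x)=\psi_{j+1}(x),\qquad (T\psi)_j(x)=\psi_{j+1}(x+a_j),\qquad D=R-R^{-1}.
$$

Then

$$
H_\Omega=\frac{3i}{2}A,\qquad A=\Pi\Big(T-T^{-1}-\frac m3D\Big)\Pi . \tag{8}
$$

Let $R_\Omega$ equal $R$ on retained sites and $1$ on vacancies. The operator $U=R_\Omega T$ permutes the labels $(x,j)$. If $(x,j)$ is read as a particle arriving at $x$ along $a_{j-1}$, the particle turns left by $120^\circ$ at a vacancy and right by $120^\circ$ at a retained site.

This motion is the rotator model of Kong and Cohen [12]. Apart from elementary triangles, its trajectories follow the hulls that separate vacant from retained clusters. Almost surely every trajectory closes, and every closed trajectory has odd length $\ell$.

Our second result is the zero-energy Green's function $G_\Omega=-H_\Omega^{-1}$. *At $m=1$, for every configuration whose trajectories close,*

$$
G_\Omega=\frac i6\,\Pi\big[D-(1-R)^\dagger S\,(1-R)\big]\Pi,\qquad S=\bigoplus_{\text{trajectories}}\ \sum_{n=1}^{\ell-1}(-U)^n . \tag{9}
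$$

The derivation is in SI III. The matrix $S$ has entries $\pm1$ between distinct labels on one trajectory and vanishes otherwise. The amplitude therefore does not decay along a hull, and it does not tunnel between hulls even where they touch. Unlike the class-C mapping [2], Eq. (9) holds before disorder averaging.

*Topological transition and critical exponents.—* Equation (9) reduces the transition to site percolation on the triangular lattice, whose critical behavior is known rigorously [13]. Define the localization length by

$$
\xi^{-1}=-\limsup_{|x|\to\infty}|x|^{-1}\ln\overline{\|G_\Omega(0,x)\|^s}.
$$

In SI IV we prove that *at $m=1$ the system is localized for every $W\ne1/2$, with*

$$
C(H_\Omega)=\begin{cases}1,&W<1/2,\\ 0,&W>1/2,\end{cases}\qquad\quad \xi=|W-\tfrac12|^{-4/3+o(1)} . \tag{10}
$$

For every $s>0$, $\xi$ equals the percolation correlation length of the minority species. By Eq. (4), the Chern number of the vacancy kernel changes from $0$ to $-1$ exactly when the vacancies percolate.

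The hulls also determine the low-energy spectrum. Let $N(E)$ be the number of states per lattice site in $[-E,E]$. For every $0<W<1$ and $E>0$ we find $N(E)>0$, so neither phase has a spectral gap. *At $W=1/2$ localization fails, and*

$$
N(E)=E^{8/7+o(1)},\qquad E\to0 . \tag{11}
$$

Both exponents coincide with those of the spin quantum Hall transition [2], although the symmetry class is different.

*Phase boundary at larger mass.—* For $m=1+\lambda$ with $\lambda>0$, the excess mass acts as a set of additional, annealed vacancies. In SI V we show that, for any finite $\Omega$,

$$
G_\Omega(m)=\sum_{\Omega'\subset\Omega}\phi_\Omega(\Omega')\,G_{\Omega'}(m{=}1),\qquad \phi_\Omega(\Omega')\propto(4/\lambda)^{|\Omega'|}\,2^{\,n_c(\Omega')} . \tag{12}
$$

Here $n_c$ counts clusters of up-pointing triangles, two triangles being joined when they share a site of $\Omega'$. The probability distribution $\phi_\Omega$ is the cluster representation of a diluted Ising ferromagnet with $e^{4\beta}=(m+3)/(m-1)$.

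The relation between disordered Ising models and class-D networks is well known [14], as is the representation of Ising fermions by signed averages over cluster boundaries [15]. Equations (9) and (12) realize these structures in a static two-orbital Hamiltonian whose only disorder is site removal.

Comparison inequalities of the type used for dilute magnets [16] then give our third result. *For $1\le m<3$, the system is localized with $C=1$ for $W<W_-$ and localized with $C=0$ for $W>W_+$, where*

$$
W_-=\max\Big\{\frac{2-m}{2},\frac{3-m}{6}\Big\},\qquad W_+=\min\Big\{\frac{5-m}{8},\frac{3-m}{3}\Big\}. \tag{13}
$$

The bounds meet at $m=1$ and at $m=3$, and $W_+\le2W_-$ throughout. For every $m>1$ we have $W_+<1/2$, so the Chern phase ends while the retained sites still percolate.

*Discussion and outlook.—* The vacancy kernel determines the Chern number and the loss of localization of a random sample, with no need for a reference superlattice or an averaged self-energy. In the host (6) at $m=1$, the percolation picture of Ref. [4] is exact. This host also gives a solvable instance of the optimal mass seen numerically in Ref. [6].

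The exponents are proved only at this tuned point, and our $\xi$ describes averaged moments rather than a transfer-matrix Lyapunov exponent. We have not determined the universality class of the square-lattice QWZ model, or shown that the window (13) contains a single transition. For $m>1$, Eq. (12) suggests a crossover from percolation to the dilute Ising transition, where $\nu=1$ is expected up to logarithms [17]. Whether such a crossover explains the value $\nu\simeq1.3$ of Ref. [4] remains open.

---

# Supplemental Material

Throughout, $p$ and $q=1-p$ project onto retained and vacant sites. The letters $c,c'$ denote positive constants that may change from line to line.

## I. Chern number from zero-energy localization

Call $X$ *admissible* if its blocks are polynomials in $p$ and in translation-invariant operators with exponentially decaying matrix elements. We make $H_\Omega$ and $M_V$ admissible by adding the identity on the complementary sites, which affects neither localization nor $C$.

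Let $X'$ be the same operator in a second configuration that agrees with the first on a set $O$. Let $d(x)$ be the distance from $x$ to the complement of $O$. There are configuration-independent constants $a,\mu>0$ with

$$
\|X(x,y)\|\le ae^{-\mu|x-y|},\qquad \|(X-X')(x,y)\|\le ae^{-\mu|x-y|-\mu d(x)} . \tag{S1}
$$

The second bound holds because each term of $X-X'$ contains a factor $p-p'$, which vanishes on $O$.

### A. Decay of the projector

We show that a localized admissible $X$ satisfies

$$
\overline{\|P(0,x)\|}\le c\,(1+|x|)^{-8}, \tag{S2}
$$

with $c$ controlled by the constants in Eqs. (2) and (S1). We may decrease $\mu$ so that $s\mu<\kappa$.

Let $e$ be an orbital at the origin and let $\psi=(X-i\eta)^{-1}e$. For $x\ne0$,

$$
(Pe)(x)=-\frac1{2\pi}\int_{-\infty}^{\infty}\psi(x)\,d\eta . \tag{S3}
$$

We treat $\eta>0$, since the other half of the integral is bounded in the same way. Two estimates are immediate:

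$$
\overline{\|\psi\|}\le c\,\eta^{s-1},\qquad |\psi(x)|\le c\,\eta^{-2}e^{-c'\min(1,\eta)|x|}\quad(x\neq0). \tag{S4}
$$

The first follows from $\|\psi\|\le\min(\eta^{-1},\|X^{-1}e\|)$ and Eq. (2). The second is the Combes–Thomas bound [9], inserted into $\psi=(i/\eta)(e-X\psi)$.

Intermediate values of $\eta$ require independence of the disorder. For small $\eta$, set $L=\eta^{-s/8}$ and $n=\lceil64/s\rceil$. Consider the disjoint annuli

$$
O_j=\{x:\ \big||x|-8jL\big|<4L\},\qquad j=1,\dots,n .
$$

Define $X_j$ by keeping the configuration in $O_j$ and redrawing it elsewhere, independently for each $j$. The $X_j$ are independent, and each has the law of $X$. Call $O_j$ good if

$$
\|X_j^{-1}(x,y)\|\le\eta^{-1/2}e^{-\mu|x-y|}\quad\text{for all }x\in O_j\text{ and all }y .
$$

By Eq. (2) and Markov's inequality, this fails with probability at most $cL^2\eta^{s/2}=c\eta^{s/4}$. The probability that no annulus is good is therefore at most $c\eta^{16}$.

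Suppose $O_j$ is good, and take $O=O_j$ in Eq. (S1). Applying $X_j^{-1}$ to $X_j\psi=e+i\eta\psi+(X_j-X)\psi$ and using $\|\psi\|\le\eta^{-1}$ gives

$$
|\psi(x)|\le\eta^{1/2}\sum_ye^{-\mu|x-y|}|\psi(y)|+c\,\eta^{-3/2}e^{-\mu d(x)/2}
$$

for $x\in O_j$. Outside $O_j$ this inequality is trivial. The finite quantity $\Phi=\sup_xe^{\mu d(x)/2}|\psi(x)|$ thus obeys $\Phi\le c\eta^{1/2}\Phi+c\eta^{-3/2}$. Hence $\Phi\le c\eta^{-3/2}$ for small $\eta$.

Let $\chi$ be the indicator of $|x|\ge8jL$, so that $(X-i\eta)\chi\psi=[X,\chi]\psi$. The commutator decays exponentially away from the middle circle of $O_j$, where $d\ge4L$. It follows that

$$
\|\chi\psi\|\le\eta^{-1}\|[X,\chi]\psi\|\le c\,\eta^{-5/2}Le^{-\mu L}\le c\,\eta^{15}.
$$

When no annulus is good we use $\|\psi\|\le\eta^{-1}$. Together these bounds give

$$
\overline{|\psi(x)|}\le c\,\eta^{15}\qquad\text{for }|x|\ge8nL . \tag{S5}
$$

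For large $|x|$, split Eq. (S3) at $\eta=(8n/|x|)^{8/s}$ and at $\eta=|x|^{-1/2}$. Use the first bound of Eq. (S4) on the lowest interval, Eq. (S5) on the middle one, and the second bound of Eq. (S4) on the highest. Each interval contributes at most $c|x|^{-8}$, which proves Eq. (S2).

### B. Quantization and continuity

For a translation-covariant projector with ergodic disorder, the condition $\sum_x|x|^2\,\overline{\|P(0,x)\|^2}<\infty$ implies that $C$ is an integer, given by an almost surely constant Fredholm index [10]. Equation (S2) and $\|P\|\le1$ verify this condition.

We next use the homotopy argument of Ref. [18]. Let $X_t$ be admissible and localized with constants uniform over an interval of $t$. Suppose that $X_{t_n}\to X_t$ strongly, almost surely, whenever $t_n\to t$. Since $X_t$ has no zero mode, the projectors also converge strongly.

By Eq. (S2), the summand in Eq. (3) is bounded by $c(1+|x|)^{-3}(1+|y|)^{-3}$. Dominated convergence makes $C(X_t)$ continuous, and therefore constant. This applies in particular to $t=W$, if we assign independent uniform numbers in $[0,1]$ to the sites and remove those with a number below $W$.

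## II. Occupied-state topology for random vacancies

On two copies of the Hilbert space, define

$$
X_0=\begin{pmatrix}pHp&q\\ q&p\end{pmatrix},\qquad
Q_t=\begin{pmatrix}1&0\\ t\,qG_0&1\end{pmatrix}\begin{pmatrix}1&tF\\ 0&1\end{pmatrix},\qquad F=\Big(p+\frac q2\Big)Hq .
$$

Let $X_t=Q_tX_0Q_t^\dagger$ for $0\le t\le1$. The operator $X_0$ is the direct sum of $H_\Omega$ and on-site blocks with eigenvalues $\pm1$. It is localized exactly when $H_\Omega$ is, and $C(X_0)=C(H_\Omega)$.

We have $Fq=F$, $Fp=0$, and $pHp+F+F^\dagger=H$. With $G_0H=-1$, this gives

$$
X_1=\begin{pmatrix}1&0\\ qG_0&1\end{pmatrix}\begin{pmatrix}H&q\\ q&p\end{pmatrix}\begin{pmatrix}1&G_0q\\ 0&1\end{pmatrix}=\begin{pmatrix}H&0\\ 0&qG_0q+p\end{pmatrix}. \tag{S6}
$$

Thus $X_1$ is localized exactly when $M_V$ is, and $C(X_1)=C(H)+C(M_V)$.

Because $H$ is gapped, $G_0$ decays exponentially. Both $Q_t$ and $Q_t^{-1}$ are therefore admissible, uniformly in $t$. Now use

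$$
X_t^{-1}=(Q_t^{-1})^\dagger X_0^{-1}Q_t^{-1},\qquad X_0^{-1}=Q_t^\dagger X_t^{-1}Q_t ,
$$

together with $(\sum_iu_i)^s\le\sum_iu_i^s$ for $u_i\ge0$. If either endpoint is localized, the whole path is localized with uniform constants. SI I B then gives $C(X_0)=C(X_1)$, which is Eq. (4).

Only triples of distinct sites contribute to Eq. (3). Replacing $P$ by its complement therefore changes the sign, so $C(-X)=-C(X)$. This gives Eq. (5).

## III. Exact Green's function

### A. Clean model

The sum $\sum_j\cos k_j$ ranges over $[-3/2,3]$. The bracket in Eq. (7) thus lies between $m(m+3)$ and $(m-3)^2$, and is positive for $0<m<3$.

Write $h=d_0+\mathbf d\cdot\boldsymbol\sigma$. Equation (3) is then the degree of $\hat{\mathbf d}$. The components $d_x,d_y$ vanish together only when the three $\sin k_j$ are equal. This happens at the zone center, the edge midpoints, and the corners, where $2d_z/\sqrt3$ equals $m-3$, $m+1$, and $m+3/2$. Only the center maps to the south pole, and near it $(d_x,d_y)\simeq\frac32(k_x,-k_y)$. Hence $C=1$.

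To check Eq. (8), let $\omega=e^{2\pi i/3}$ and use the orbitals $(e_\pm)_j=\pm\omega^{\pm(j+1)}/\sqrt3$. In this basis,

$$
D=i\sqrt3\,\sigma_z,\qquad \Pi T\Pi=\frac13\sum_je^{ik_j}\begin{pmatrix}\omega&-\omega^j\\ -\omega^{-j}&\omega^{-1}\end{pmatrix}
$$

on the clean lattice. Substitution gives Eq. (6), and removing sites only restricts $\Pi$.

### B. Trajectories

Direct every bond along one of the $a_j$. Each bond then corresponds to one label and lies on one trajectory. A left turn follows an up-pointing triangle, and a right turn follows a down-pointing one.

Call a bond *mixed* if it joins a vacant site to a retained site. A triangle has zero or two mixed bonds, and a hull is a chain of mixed bonds linked through triangles.

After a step from a vacant to a retained site, the particle follows the adjacent down triangle and traverses its other mixed bond within two steps. After a step from a retained to a vacant site, it does the same in the adjacent up triangle. A trajectory containing a mixed bond therefore traces exactly one hull. Any other trajectory is an elementary triangle.

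An infinite hull requires infinite clusters of both species. One species has density at most $1/2$, so its clusters are almost surely finite [13]. Hence all trajectories close.

Each turn joins two adjacent bonds, so trajectories never cross. With its corners rounded, a closed trajectory is a simple curve with total turning $\pm360^\circ$. The numbers of left and right turns thus differ by three, and $\ell$ is odd. On each trajectory $(-U)^\ell=-1$, which gives

$$
(1+U)^{-1}=\tfrac12(1+S). \tag{S7}
$$

### C. Inversion at $m=1$

Let $K=T-T^{-1}$ and $\Pi^\perp=1-\Pi$. From $T^3=1$ we get

$$
T(1-K)=1+K,\qquad (1+T)(1-K)=2 .
$$

On the range of $\Pi^\perp$ we have $R_\Omega=1$. On the range of $\Pi$ we have $1+R+R^2=0$, and hence $1+R=(1-R)D/3$. Therefore

$$
(1+U)(1-K)=(1+R_\Omega)-(1-R_\Omega)K=2\Pi^\perp-(1-R)\,\Pi\,(K-D/3).
$$

At $m=1$, $\Pi(K-D/3)=A+\Pi K\Pi^\perp$. We obtain the factorization

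$$
1+U=\tfrac12\,B\,(A+\Pi^\perp)(1+T),\qquad B=2\Pi^\perp-(1-R)\,\Pi\,(1+K\Pi^\perp). \tag{S8}
$$

The operator $B$ is block triangular, with invertible on-site diagonal blocks $R-1$ and $2$. Thus $B$, $1+T$, and their inverses are nearest-neighbor operators, bounded uniformly in the configuration.

By Eqs. (S7) and (S8), $A$ has no zero mode. On finitely supported vectors,

$$
A^{-1}=-\tfrac12\,\Pi\,(1+T)(1+U)^{-1}(1-R)\,\Pi .
$$

Since $T=R_\Omega^{-1}U$,

$$
(1+T)(1+U)^{-1}=\tfrac12(1+R_\Omega^{-1})+\tfrac12(1-R_\Omega^{-1})S .
$$

Finally, $(1+R^{-1})(1-R)=-D$, so

$$
A^{-1}=\tfrac14\,\Pi\big[D-(1-R)^\dagger S(1-R)\big]\Pi . \tag{S9}
$$

With $G_\Omega=\frac{2i}3A^{-1}$, this is Eq. (9).

## IV. Critical behavior at $m=1$

We use three established facts about site percolation on the triangular lattice [13].

1. At density $w<1/2$, the cluster of the origin reaches distance $r$ with probability $\pi_1(r)=e^{-r/\xi_{\rm perc}+o(r)}$. The length $\xi_{\rm perc}$ is finite and equals $(1/2-w)^{-4/3+o(1)}$ as $w\to1/2$.
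2. At density $1/2$, paths of opposite species run from the two ends of a given bond to distance $r$ with probability $r^{-1/4+o(1)}$.
3. At density $1/2$, the annulus $r<|x|<2r$ has $n$ disjoint crossings of a given species with probability at most $e^{-cn}$, uniformly in large $r$.

### A. Localization length and Chern number

Let $\tau(x)$ be the probability that some trajectory visits both $0$ and $x$. For $|x|>2$,

$$
\overline{\|G_\Omega(0,x)\|^s}\le c\,\tau(x),\qquad \tau(x)\le c\sum_{|y|\le1,\ |z-x|\le1}\overline{\|G_\Omega(y,z)\|^s}. \tag{S10}
$$

The first bound follows from Eq. (9). The second follows from $(1+U)^{-1}=(1-K)(A+\Pi^\perp)^{-1}B^{-1}$, whose entries are $\pm1/2$ along a trajectory. Thus $\xi$ is the decay length of $\tau$.

Let $\pi_1$ refer to the minority species. The minority sites along a hull are connected, and they come within one lattice spacing of every site of its trajectory. Conversely, the outer hull of a finite cluster visits two sites that realize the diameter of the cluster. These observations give

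$$
\tau(x)\le7\,\pi_1(|x|-2),\qquad \pi_1(r)\le c\sum_{|x|\ge r}|x|^2\,\tau(x).
$$

Hence $\xi=\xi_{\rm perc}$, and fact 1 gives the exponent $4/3$.

Because $\pi_1$ increases with the density, localization is uniform on closed intervals of $W$ that exclude $1/2$. By SI I B, $C$ is constant on $[0,1/2)$ and on $(1/2,1]$. Its values at $W=0$ and $W=1$ are one and zero, which proves Eq. (10).

### B. Density of states

On a trajectory of odd length $\ell$, the singular values of $1+U$ are $2|\sin[\pi(2n+1)/2\ell]|$, with $n$ taken modulo $\ell$. For $\epsilon<1$, the fraction of them not exceeding $\epsilon$ is at most $\epsilon$. This fraction vanishes if $\ell<2/\epsilon$, and it is at least $\epsilon/2\pi$ if $\ell\ge2\pi/\epsilon$.

Multiplication by a bounded operator increases each singular value by at most a factor equal to its norm. This also holds for covariant operators, with singular values counted per site [19]. Applying it to Eq. (S8) in both directions gives, for small $E$,

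$$
c^{-1}E\,\Pr(\ell\ge c/E)\le N(E)\le cE\,\Pr\big(\ell\ge1/(cE)\big), \tag{S11}
$$

where $\ell$ is the length of the trajectory through a given label. The lower bound is positive for all $0<W<1$.

It remains to find the tail of $\ell$ at $W=1/2$. The result agrees with the hull dimension $7/4$ [20], and we derive it from facts 2 and 3. Let $\pi_2(r)$ be the probability that the trajectory reaches distance $r$. A hull has paths of opposite species on its two sides, and it encloses one of the two clusters it separates. Fact 2 therefore gives $\pi_2(r)=r^{-1/4+o(1)}$.

Independence of disjoint discs gives $\tau(x)\le9\,\pi_2(|x|/3)^2$. By Markov's inequality,

$$
\Pr(\ell\ge n)\le\pi_2(r)+\frac3n\sum_{|x|\le r}\tau(x)\le r^{-1/4+o(1)}+n^{-1}r^{3/2+o(1)} .
$$

The choice $r=n^{4/7}$ gives the upper bound $n^{-1/7+o(1)}$.

For the lower bound, consider the hull segments crossing $r<|x|<2r$. They cut the annulus into sectors, and every second sector contains a retained crossing. By fact 3, the mean number of crossing trajectories is bounded. On average, then, at most $cn$ labels in $|x|\le r$ lie on trajectories that travel a distance $3r$ but have $\ell<n$. Translation invariance gives

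$$
\Pr(\ell\ge n)\ge\pi_2(3r)-cn/r^2 .
$$

Take $r=n^{4/7+\delta}$ with $\delta>0$ arbitrarily small. We conclude that $\Pr(\ell\ge n)=n^{-1/7+o(1)}$, and Eq. (S11) gives Eq. (11).

In particular, $\sum_x\tau(x)\ge\overline\ell/3=\infty$. By Eq. (S10), localization fails at $W=1/2$.

## V. Phase boundary for $1<m<3$

### A. Mass as annealed vacancies

For finite $\Omega$, $A$ is a real antisymmetric matrix on the zero-sum triples. Let $J=-D/3$, so that $A(m)=A(1)+\lambda J$. Define

$$
Z(\Omega')=\operatorname{Pf}A_{\Omega'}(1)\big/\operatorname{Pf}J_{\Omega'},\qquad Z(\emptyset)=1 .
$$

This is nonzero by SI III. Since $J$ consists of on-site $2\times2$ blocks, expanding the Pfaffian gives

$$
\frac{\operatorname{Pf}A_\Omega(m)}{\operatorname{Pf}J_\Omega}=\sum_{\Omega'\subset\Omega}\lambda^{|\Omega\setminus\Omega'|}Z(\Omega'). \tag{S12}
$$

The identity holds with any antisymmetric matrix in place of $A(1)$, and also with site-dependent $\lambda_x$. We differentiate it using $\delta\ln\operatorname{Pf}A=\frac12\operatorname{tr}A^{-1}\delta A$. This gives the mixture in Eq. (12), with weights $\phi_\Omega\propto\lambda^{-|\Omega'|}Z(\Omega')$.

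To compute $Z$, apply Eq. (S12) to $\Omega'$ and differentiate with respect to one $\lambda_x$ at $\lambda=0$. Equation (S9) gives

$$
g\equiv\frac{Z(\Omega'\setminus x)}{Z(\Omega')}=\frac12\operatorname{tr}\big[A_{\Omega'}^{-1}(x,x)J\big]=\frac14\Big(1-\sum_jS_{j,j+1}(x,x)\Big). \tag{S13}
$$

Suppose a particle leaving $x$ along $a_j$ first returns with label $\rho(j)$. The permutation $\rho$ does not depend on whether $x$ is vacant. Successive labels at $x$ follow $j\to\rho(j)$ if $x$ is vacant, and $j\to\rho(j+1)$ if it is retained.

If $\rho(j)=j$, that excursion is a closed trajectory when $x$ is vacant. Its length is odd, so $S_{j-1,j}(x,x)=-1$ when $x$ is retained. The cyclic permutation $\rho(j)=j+1$ cannot occur, because its excursions would join opposite bonds at $x$ and would have to cross. The remaining cases are listed below, where $\Delta\mathcal N$ is the change in the number of trajectories when $x$ is added.

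| $\rho$ | $\sum_jS_{j,j+1}$ | $g$ | $\Delta\mathcal N$ |
|---|---|---|---|
| identity | $-3$ | $1$ | $-2$ |
| transposition | $-1$ | $1/2$ | $0$ |
| $j\mapsto j-1$ | $0$ | $1/4$ | $2$ |

Thus $Z(\Omega')=2^{|\Omega'|+\mathcal N/2}>0$, with $\mathcal N$ counted relative to the empty configuration.

The trajectories are the boundary curves of the thickened planar graph that joins each site of $\Omega'$ to its three up triangles. Euler's formula gives $\mathcal N=2n_c+2|\Omega'|+\text{const}$. Therefore

$$
\phi_\Omega(\Omega')\propto(2/\lambda)^{|\Omega'|}\,2^{\mathcal N/2}\propto(4/\lambda)^{|\Omega'|}\,2^{n_c}, \tag{S14}
$$

which completes Eq. (12). Adding a site merges fewer clusters when more sites are already present. Hence $\phi_\Omega$ satisfies the FKG lattice condition, and increasing events are positively correlated [21].

### B. Undiluted measure

Place an Ising spin on each up triangle. Let $\delta_x$ equal one if the three spins around $x$ agree, and zero otherwise. Expanding $\sum_{\text{spins}}\prod_{x\in\Omega}(1+4\delta_x/\lambda)$ gives Eq. (S14). Without vacancies this is the triangular Ising ferromagnet with $e^{4\beta}=1+4/\lambda$.

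That model is critical at $e^{4\beta}=3$, or $\lambda=2$. Above its critical temperature, the magnetization at the center of a disc with plus boundary spins decays exponentially with the radius [22]. By FKG, this magnetization bounds the probability that a cluster joins the center to the boundary, whatever the configuration outside [21]. For $\lambda>2$, the clusters of $\Omega'$ therefore have exponential tails.

A reflection in the $a_0$ axis preserves bond directions and exchanges left and right turns. The first form of Eq. (S14) then shows that the complement of $\Omega'$ is described by the same model with $\lambda\to4/\lambda$. For $\lambda<2$, the clusters of the complement therefore have exponential tails.

### C. Comparison inequalities

Restrict $\Omega$ to a finite box $\Lambda$, and consider the law of $\Omega'$ averaged over the vacancies.

**Comparison with independent sites.** Given all other sites, a site of $\Omega$ belongs to $\Omega'$ with probability $1/(1+\lambda g)$. This lies between $1/m$ and $4/(m+3)$. Revealing the sites one at a time, we find that the averaged law lies stochastically between independent percolation at the densities

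$$
\frac{1-W}{m}\qquad\text{and}\qquad\frac{4(1-W)}{m+3}.
$$

The complement of $\Omega'$ thus has exponential cluster tails for $W<(2-m)/2$. The set $\Omega'$ has them for $W>(5-m)/8$.

**Comparison with the undiluted measure.** Allow site-dependent $\lambda_x$, with $\lambda_x=\infty$ at a vacancy. The probability of an increasing event has the form

$$
f_0+\frac{f_1-f_0}{1+\lambda_x\hat g}.
$$

Here $f_1$ and $f_0$ are its probabilities conditioned on $x\in\Omega'$ and on $x\notin\Omega'$. The number $\hat g\in[1/4,1]$ is the mean of $g$ conditioned on $x\in\Omega'$. None of these depends on $\lambda_x$, and $f_1\ge f_0$ by FKG.

Averaging over the vacancy at $x$ makes the coefficient of $f_1-f_0$ equal to $(1-W)/(1+\lambda\hat g)$. Now replace the random $\lambda_x$ by a constant $\lambda'$, one site at a time. The averaged law dominates the undiluted measure at $\lambda'$ if

$$
1-W\ge\frac{1+\lambda g}{1+\lambda'g}\qquad\text{for all }g\in[\tfrac14,1].
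$$

It is dominated by that measure if the reverse inequality holds for all such $g$.

At $\lambda'=2$, the right side ranges from $m/3$ to $(m+3)/6$. For $W<(3-m)/6$ we can therefore choose $\lambda'<2$, and the complement of $\Omega'$ has exponential cluster tails. For $W>(3-m)/3$ we can choose $\lambda'>2$, and $\Omega'$ has them.

### D. Infinite volume

A long trajectory requires long paths in both $\Omega'$ and its complement. For $W<W_-$ or $W>W_+$, Eqs. (9) and (12) thus give

$$
\overline{\|G_{\Omega\cap\Lambda}(x,y)\|}\le b\,e^{-\kappa|x-y|}
$$

for each pair $x,y$ and all sufficiently large $\Lambda$. The constants are uniform on closed subintervals of $[0,W_-)$ and of $(W_+,1]$.

The same equations bound the matrix elements by a deterministic constant. Along a subsequence of boxes, they converge weakly in $L^2$ of the disorder to a kernel $Y$ that obeys the same averaged bound. Since $H$ has finite range, the identity $H_\Omega Y=-1$ holds in the limit.

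The columns of $Y$ are almost surely square summable. Every retained orbital therefore lies in the range of $H_\Omega$, which excludes zero modes. Hence $H_\Omega$ is localized with $s=1$.

By SI I B, $C$ keeps its clean value $1$ on $[0,W_-)$ and its empty-lattice value $0$ on $(W_+,1]$. This proves Eq. (13).
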